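\documentclass[onecolumn]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Linear PIR Codes in Characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
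A $k$-PIR code stores $n$ information symbols so that each of them can be recovered from $k$ pairwise disjoint sets of code symbols. For fixed $k\geq 3$, the least redundancy of a linear $k$-PIR code is known to have order $\sqrt n$ if the code is required to be binary or systematic. The general linear case has remained open.

We show that over every field of characteristic $p>0$, and for every fixed $k\geq3$, the least redundancy is $\Theta(n^{1/p})$. Over a suitable prime field of size $O(\log n)$, it is $n^{o(1)}$ whenever $k=n^{o(1)}$. For linear batch codes with fixed $k\geq 3$, we show that the square-root lower bound holds if and only if the characteristic is two. Our main codes can be viewed as array codes whose buckets compute their responses locally.
\end{abstract}

\section{Introduction}

Private information retrieval (PIR) codes were introduced by Fazeli, Vardy and Yaakobi \cite{FVY15} in order to run multi-server PIR protocols without replicating the database. A \emph{$k$-PIR code} encodes $n$ information symbols into $N$ code symbols so that every information symbol has $k$ pairwise disjoint recovery sets. The earlier \emph{batch codes} of Ishai et al. \cite{IKOS04}, in their primitive multiset form, satisfy a stronger condition: any $k$ requests, equal or not, can be served from disjoint sets. For both families, the basic problem is to find the least possible \emph{redundancy} $N-n$. This paper is about linear codes.

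One parity symbol suffices for $k=2$. For every fixed $k\geq3$, redundancy $O(\sqrt n)$ was achieved for PIR codes in \cite{FVY15}, and redundancy $O(\sqrt n\log n)$ for batch codes in \cite{VY16}. Later work used multiplicity codes, lifted codes and finite geometry to improve the dependence on $k$; see \cite{AY19,LW19,PPV20,HKLW20,HPPVY21}. None of these constructions goes below the order $\sqrt n$.

Lower bounds of this order are known under additional hypotheses. Rao and Vardy \cite{RV16} proved that the redundancy $r$ of a \emph{binary} linear $3$-PIR code satisfies $\binom r2\geq n$. Wootters \cite{Woo16} proved $r=\Omega(\sqrt n)$ for \emph{systematic} linear codes over any field; see also \cite{RVW22}. Li and Wootters \cite{LW21} proved $r=\Omega(\sqrt{nk})$ for systematic linear $k$-batch codes, and pointed out the differing hypotheses of these bounds. Codes that are neither binary nor systematic are not covered, and Skachek \cite[Section 10, Question 4]{Ska16} asked whether non-systematic PIR or batch codes can outperform systematic ones. To our knowledge, no asymptotic advantage has been found for linear codes. In fact, the binary formula is sometimes quoted for all finite fields \cite[Section 2.2]{BGNY26}. The following example shows that the field matters.

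\begin{example}\label{ex:small}
Let $\F$ have odd characteristic. Encode $(x_1,x_2,x_3,x_4)\in\F^4$ into seven symbols with the coefficients below.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
 & $c_1$&$c_2$&$c_3$&$c_4$&$c_5$&$c_6$&$c_7$\\\hline
$x_1$&$1$&$1$&$1$&$1$&$1$&$1$&$1$\\\hline
$x_2$&$1$&$-1$&$1$&$1$&$1$&$-1$&$-1$\\\hline
$x_3$&$1$&$1$&$-1$&$1$&$-1$&$1$&$-1$\\\hline
$x_4$&$1$&$1$&$1$&$-1$&$-1$&$-1$&$1$\\\hline
\end{tabular}
\end{center}
This signed version of a punctured Hadamard code is a $3$-PIR code, because
\begin{align*}
2x_1&=c_2+c_5=c_3+c_6=c_4+c_7, & 2x_2&=c_1-c_2=c_3-c_7=c_4-c_6,\\
2x_3&=c_1-c_3=c_2-c_7=c_4-c_5, & 2x_4&=c_1-c_4=c_2-c_6=c_3-c_5.
\end{align*}
A binary $3$-PIR code for four bits has length at least eight, even if it is nonlinear \cite{HL22}.
\end{example}

To obtain an asymptotic gain, we construct codes that resemble the batch array codes of Kong, Wang and Zhang \cite{KWZ24}. In their model a node holds a whole bucket of symbols and answers with a linear combination that it computes itself. As they observe, such a bucket is in effect a linear space of possible responses. One of their constructions, adapted from \cite{PPV20}, sorts parities along the lines of an affine plane into buckets according to slope.

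We consider codes with one symbol per node, where a bucket of dimension $b$ simply costs $b$ redundant symbols. We also keep one bucket for each slope, but our bucket answers with the sum of the parities of many flats through the requested point. Responses for different slopes then overlap in many positions. However, they all have the same coefficients on the overlap, and we encode the data so that this common part \emph{is} the information symbol. Our results are the following.

\begin{itemize}
\item For every field of characteristic $p>0$ and every fixed $k\geq 3$, the least redundancy of a linear $k$-PIR code is $\Theta(n^{1/p})$ (Theorem \ref{thm:main}). For $p=k=3$ we determine it to within one symbol (Corollary \ref{cor:three}).
\item For $3\leq k\leq n$, there are linear $k$-PIR codes with redundancy $2^{O(\sqrt{\log k\log n})}$ over a prime field of size $O(\log n)$ (Corollary \ref{cor:large}).
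\item In characteristic two, the $\Omega(\sqrt{nk})$ bound for linear batch codes holds without the systematic hypothesis (Corollary \ref{cor:lower}). In every other characteristic and for every fixed $k\geq 3$, there are linear $k$-batch codes with redundancy $O(n^{1/2-\varepsilon_k})$, where $\varepsilon_k>0$ (Corollary \ref{cor:batch}).
\end{itemize}
Thus, for linear codes, Skachek's question has a positive answer for both PIR codes and batch codes.

Section \ref{sec:prelim} fixes the notation and explains how buckets give codes. Section \ref{sec:lower} contains the lower bounds, and Section \ref{sec:con} contains three constructions. Section \ref{sec:concl} discusses what remains open.

\section{Notations and preliminaries}\label{sec:prelim}

We write $[n]=\{1,\ldots,n\}$, and $\log$ has base two unless another base is shown. The indicator of a condition $E$ is $\ind{E}$, and $\be_i$ is the $i$-th unit vector. The code alphabet is a field $\F$, and integer-valued functions are regarded as $\F$-valued in the usual way. For a finite set $\cP$, we identify $\F^{\cP}$ with the space of functions on $\cP$ and put $\ip fg=\sum_{\beta\in\cP}f(\beta)g(\beta)$. The \emph{support} of a vector is the set of its nonzero positions.

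\begin{definition}[PIR codes and batch codes]
Let $\bG\in\F^{n\times N}$, and encode $\bx\in\F^n$ as $\bc=\bx\bG$. A column vector $\bu\in\F^N$ is a recovery vector for $i\in[n]$ if $\bG\bu=\be_i$. In that case $x_i=\ip{\bu}{\bc}$, and the support of $\bu$ is called a recovery set.

The code is a $k$-batch code if any $i_1,\ldots,i_k\in[n]$, not necessarily distinct, have recovery vectors $\bu_1,\ldots,\bu_k$ with pairwise disjoint supports. It is a $k$-PIR code if this holds whenever $i_1=\cdots=i_k$. It is systematic if every $\be_i$ is a column of $\bG$.
\end{definition}

\begin{definition}
We denote by $r_P(n,k;\F)$ and $r_B(n,k;\F)$ the least value of $N-n$ for a linear $k$-PIR code and a linear $k$-batch code over $\F$, respectively.
\end{definition}

Both quantities are nondecreasing in $k$, and $r_P\leq r_B$. The next lemma involves buckets similar to those of \cite{KWZ24}. The space $V_j$ is the space of responses of the $j$-th bucket.

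\begin{lemma}[Bucket lemma]\label{lem:bucket}
Let $\cP$ be a finite set, and let the functions $f_\alpha\in\F^{\cP}$, $\alpha\in\cP$, span a space of dimension at least $n$. Let $V_1,\ldots,V_k$ be subspaces of $\F^{\cP}$. Call $(\alpha_1,\ldots,\alpha_k)\in\cP^k$ separated if there are $v_j\in V_j$ such that the functions $f_{\alpha_j}-v_j$, $j\in[k]$, have pairwise disjoint supports.
\begin{itemize}
\item If every tuple $(\alpha,\ldots,\alpha)$ is separated, then $r_P(n,k;\F)\leq\sum_j\dim V_j$.
\item If every tuple is separated, then $r_B(n,k;\F)\leq\sum_j\dim V_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $I,J\subseteq\cP$ of size $n$ such that the matrix $(f_\alpha(\beta))_{\alpha\in I,\beta\in J}$ is invertible, and index the information symbols by $I$. Given $\bx$, there is a unique $\by\in\F^{\cP}$ supported in $J$ with
\[
\ip{f_\alpha}{\by}=x_\alpha\qquad\text{for all }\alpha\in I,
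\]
and $\by$ depends linearly on $\bx$. The codeword consists of the $n$ symbols $y_\beta$, $\beta\in J$, and of $k$ buckets. The $j$-th bucket holds the symbols $\ip b\by$, where $b$ runs over a basis of $V_j$. The redundancy is $\sum_j\dim V_j$.

Let $(\alpha_1,\ldots,\alpha_k)\in I^k$ be separated by $v_1,\ldots,v_k$. Then
\[
x_{\alpha_j}=\ip{f_{\alpha_j}-v_j}{\by}+\ip{v_j}{\by}.
\]
The first term uses only symbols $y_\beta$ with $\beta\in J$ in the support of $f_{\alpha_j}-v_j$. The second is a linear combination of the symbols in the $j$-th bucket. Hence no code symbol is used for two values of $j$.
\end{proof}

\section{Lower bounds on the redundancy of PIR codes and batch codes}\label{sec:lower}

The proofs in \cite{RV16,Woo16} multiply two dual codewords, and the proof in \cite{LW21} uses tensor products of many. We take $p$ factors for each requested symbol, so that the Frobenius identity can replace the systematic hypothesis.

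\begin{theorem}\label{thm:lower}
Let $\F$ have characteristic $p>0$, and consider a linear code over $\F$ with $n$ information symbols and redundancy $r$. Suppose that it is a $3t$-batch code, or that $t=1$ and it is a $3$-PIR code. Then
\[
\binom{r+pt-1}{pt}\geq\binom{n+t-1}{t}.
\]
\end{theorem}

\begin{proof}
The generator matrix $\bG$ has rank $n$, so its kernel $K\subseteq\F^N$ has dimension $r$. Identify $\bu\in\F^N$ with the linear form $\sum_ju_jY_j\in\F[Y_1,\ldots,Y_N]$. Let $L$ be the span of all products of $pt$ forms from $K$. Then $\dim L\leq\binom{r+pt-1}{pt}$.

We use two linear maps. The map $\pi$, a form of the Cartier operator, keeps those monomials of a polynomial in which every exponent is divisible by $p$, and deletes the others. If $A$ and $B$ involve disjoint sets of variables, then $\pi(AB)=\pi(A)\pi(B)$. The map $\psi:\F[Y_1,\ldots,Y_N]\to\F[X_1,\ldots,X_n]$ is the substitution $Y_j\mapsto\sum_iG_{ij}X_i$. It sends every recovery vector for $i$ to $X_i$.

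Let $\bu,\bu',\bu''$ be recovery vectors for the same index with pairwise disjoint supports. Both $\bu-\bu'$ and $\bu-\bu''$ lie in $K$. The only monomials of degree $p$ kept by $\pi$ are the $Y_j^p$, and therefore
\begin{equation}\label{eq:frob}
\pi\big((\bu-\bu')^{p-1}(\bu-\bu'')\big)=\sum_j(u_j-u_j')^{p-1}(u_j-u_j'')Y_j^p=\sum_ju_j^pY_j^p=\bu^p.
\end{equation}
The middle equality holds because at most one of $u_j,u_j',u_j''$ is nonzero.

Now take any $i_1,\ldots,i_t\in[n]$, with repetitions allowed. By hypothesis there are recovery vectors $\bu_l,\bu_l',\bu_l''$ for $i_l$, $l\in[t]$, whose $3t$ supports are pairwise disjoint. The polynomial
\[
A=\prod_{l=1}^t(\bu_l-\bu_l')^{p-1}(\bu_l-\bu_l'')
\]
lies in $L$, and the factors for different $l$ involve disjoint sets of variables. By \eqref{eq:frob},
\[
\psi(\pi(A))=\psi(\bu_1^p\cdots\bu_t^p)=X_{i_1}^p\cdots X_{i_t}^p.
\]
Thus $\psi(\pi(L))$ contains $\binom{n+t-1}t$ distinct monomials, and $\dim L$ is at least this number.
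\end{proof}

\begin{corollary}\label{cor:lower}
If $\F$ has characteristic $p>0$ and $k\geq3$, then
\[
r_P(n,k;\F)\geq n^{1/p}\qquad\text{and}\qquad r_B(n,k;\F)\geq\tfrac1{21}\,k^{1-1/p}n^{1/p}.
\]
\end{corollary}

\begin{proof}
The first bound follows from $r^p\geq\binom{r+p-1}p\geq n$. For the second, take $t=\lfloor k/3\rfloor\geq k/5$. Theorem \ref{thm:lower} gives
\[
\Big(\frac{e(r+pt)}{pt}\Big)^{pt}\geq\Big(\frac nt\Big)^t,
\]
that is, $r+pt\geq\frac pe\,t^{1-1/p}n^{1/p}$. If $\bu_1,\ldots,\bu_k$ are disjointly supported recovery vectors for one index, then the vectors $\bu_1-\bu_j$, $j\geq2$, are independent elements of the kernel of $\bG$. So $r\geq k-1\geq t$, and $(p+1)r\geq r+pt$. The claim follows since $\frac{p}{5e(p+1)}\geq\frac2{15e}>\frac1{21}$.
\end{proof}

\begin{remark}
For comparison, we recall the argument of \cite{Woo16} for systematic codes. If $x_i$ is stored in position $i$, then two of its three disjoint recovery vectors, say $\bu'$ and $\bu''$, vanish there. The coordinatewise product of $\be_i-\bu'\in K$ and $\be_i-\bu''\in K$ is $\be_i$. Hence $\binom{r+1}2\geq n$ over every field.
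\end{remark}

\section{Constructions of non-systematic codes with low redundancy}\label{sec:con}

The first construction matches the exponent in Corollary \ref{cor:lower} for PIR codes. The second is sharper when $p=k=3$, and the third gives batch codes.

\subsection{A construction through sums of flats}

The geometry is defined over an auxiliary field $\F_q$, which should not be confused with the code alphabet $\F$.

\begin{construction}\label{con:flats}
Let $k\geq3$, $D\geq2$ and $h\geq D+1$ be integers, and let $q\geq k-1$ be a prime power. Put $s=D-2$, $W=\F_q^h$ and $\cP=W^D$. For $z=(z_1,\ldots,z_D)\in\cP$, let
\[
S(z)=\operatorname{span}_{\F_q}(z_3,\ldots,z_D),\qquad \kappa(z)=q^{\,s-\dim S(z)}.
\]
Define integer-valued functions on $\cP$ by
\[
f(z)=\kappa(z)\,\ind{z_1,z_2\in S(z)},\qquad g_a(z)=\kappa(z)\,\ind{z_1+az_2\in S(z)}\quad(a\in\F_q),
\]
and put $f_\alpha(\beta)=f(\beta-\alpha)$ for $\alpha,\beta\in\cP$.

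For $\lambda\in\F_q^s$, write $\lambda(z)=\lambda_1z_3+\cdots+\lambda_sz_D$. Fix distinct slopes $a_1,\ldots,a_{k-1}\in\F_q$. For $j\in[k-1]$, let $V_j\subseteq\F^{\cP}$ be spanned by the indicator functions of the flats
\[
\{z\in\cP:\ z_1+a_jz_2-\lambda(z)=w\},\qquad\lambda\in\F_q^s,\ w\in W.
\]
Finally, let $V_k=\{0\}$.
\end{construction}

For $D=2$, the function $f$ is the indicator of the origin, and we get the familiar systematic code whose parities are lines of a plane. In general, the map $\lambda\mapsto\lambda(z)$ is linear with image $S(z)$, so
\begin{equation}\label{eq:count}
|\{\lambda\in\F_q^s:\lambda(z)=w\}|=\kappa(z)\,\ind{w\in S(z)}\qquad\text{for all }w\in W.
\end{equation}
We now check the two hypotheses of the bucket lemma.

\begin{lemma}\label{lem:sep}
In Construction \ref{con:flats}, every tuple $(\alpha,\ldots,\alpha)$ is separated.
\end{lemma}

\begin{proof}
By \eqref{eq:count},
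\[
g_a(z)=\sum_{\lambda\in\F_q^s}\ind{z_1+az_2-\lambda(z)=0}.
\]
Hence, for $j<k$, the function $v_j(\beta)=g_{a_j}(\beta-\alpha)$ is a sum of indicators of flats through $\alpha$ and lies in $V_j$. Put $v_k=0$. It remains to show that $f$ and the functions $f-g_a$, $a\in\F_q$, have pairwise disjoint supports.

If $z_2\in S(z)$, then $f(z)=g_a(z)$ for all $a$, so only $f$ can be nonzero at $z$. If $z_2\notin S(z)$, then $f(z)=0$, and $z_1+az_2\in S(z)$ holds for at most one $a$. So at most one of the functions is nonzero at $z$ in this case too.
\end{proof}

The characteristic of $\F$ enters only through the next lemma. Its proof uses a polynomial that vanishes at all values of $\kappa$ but one, a standard device in intersection theorems for subspaces \cite{FG85}. Define the integer
\[
\Lambda(q,s)=q^s\prod_{j=0}^{s-1}(q^s-q^j)=q^{s(s+1)/2}\prod_{i=1}^s(q^i-1).
\]

\begin{lemma}\label{lem:rank}
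If $\Lambda(q,s)\neq0$ in $\F$, then the functions $f_\alpha$ in Construction \ref{con:flats} span a subspace of $\F^{\cP}$ of dimension at least $q^{hD}/2$.
\end{lemma}

\begin{proof}
For a nonzero $\nu\in\F_q^D$, let $U_\nu$ be the space of functions $\cP\to\F$ that are invariant under translation by $(\nu_1w,\ldots,\nu_Dw)$ for all $w\in W$. It has dimension $q^{h(D-1)}$. Let $U=\sum_\nu U_\nu$. This space is closed under all translations, and since $h\geq D+1$,
\begin{equation}\label{eq:dimU}
\dim U\leq q^Dq^{h(D-1)}\leq q^{hD}/2.
\end{equation}

We claim that $\kappa^jf\in U$ for $1\leq j\leq s$. By \eqref{eq:count}, the integer $\kappa(z)^jf(z)=\kappa(z)^{j+1}\ind{z_1,z_2\in S(z)}$ is the number of tuples $(\lambda^{(1)},\ldots,\lambda^{(j+1)})\in(\F_q^s)^{j+1}$ satisfying
\[
\lambda^{(1)}(z)=z_1,\qquad\lambda^{(2)}(z)=z_2,\qquad\lambda^{(l)}(z)=0\quad(3\leq l\leq j+1).
\]
Regard $z$ as a $D\times h$ matrix. For a fixed tuple, these conditions have the form $Az=0$ with $A\in\F_q^{(j+1)\times D}$. As $j+1<D$, there is a nonzero $\nu$ with $A\nu=0$, and then the function $\ind{Az=0}$ lies in $U_\nu$. Summing over the tuples proves the claim.

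Now let
\[
\Pi(T)=\prod_{j=0}^{s-1}(T-q^j)=\sum_{j=0}^sb_jT^j.
\]
We have $\Pi(\kappa(z))=0$ unless $S(z)=\{0\}$. If $S(z)=\{0\}$, then $\kappa(z)=q^s$ and $f(z)=q^s\ind{z=0}$. This gives the following identity over the integers:
\[
\Lambda(q,s)\,\ind{z=0}=\Pi(\kappa(z))f(z)=b_0f(z)+\sum_{j=1}^sb_j\kappa(z)^jf(z).
\]
Read it in $\F$, divide by $\Lambda(q,s)$, and translate by $\alpha$. By the claim, the indicator of the point $\alpha$ lies in $\F f_\alpha+U$. Therefore $U$ and the functions $f_\alpha$ together span $\F^{\cP}$. Since $|\cP|=q^{hD}$, the lemma follows from \eqref{eq:dimU}.
\end{proof}

\begin{theorem}\label{thm:flats}
Let $k\geq3$ and $D\geq2$. Let $q\geq k-1$ be a prime power with $\Lambda(q,D-2)\neq0$ in $\F$. Then, for every $n\geq 1$,
\[
r_P(n,k;\F)\leq(k-1)\,q^{D-1}\max\{q^D,(2n)^{1/D}\}.
\]
\end{theorem}

\begin{proof}
Let $h$ be the least integer with $h\geq D+1$ and $q^{hD}\geq2n$. Then $q^h\leq q\max\{q^D,(2n)^{1/D}\}$. In Construction \ref{con:flats} we have $\dim V_j\leq q^{D-2}q^h$ for $j<k$, and $\dim V_k=0$. Apply Lemma \ref{lem:bucket}, whose hypotheses hold by Lemmas \ref{lem:sep} and \ref{lem:rank}.
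\end{proof}

Choosing $q$ to be a primitive root modulo $p$ gives our main result.

\begin{theorem}\label{thm:main}
For every prime $p$ there is a constant $C_p$ such that, for every field $\F$ of characteristic $p$ and all $k\geq3$ and $n\geq 1$,
\[
n^{1/p}\leq r_P(n,k;\F)\leq C_p\,k^p\big(n^{1/p}+k^p\big).
\]
In particular, $r_P(n,k;\F)=\Theta(n^{1/p})$ for every fixed $k\geq3$.
\end{theorem}

\begin{proof}
The lower bound is in Corollary \ref{cor:lower}. By Dirichlet's theorem, every residue class coprime to $p$ contains a prime. Let $\ell$ be the least prime whose multiplicative order modulo $p$ is $p-1$. Let $q$ be the least number of the form $\ell^{1+j(p-1)}$, $j\geq0$, with $q\geq k$. Then $q\leq\ell^{p-1}k$ and $q\equiv\ell\pmod p$. Thus $p$ divides neither $q$ nor any $q^i-1$ with $1\leq i\leq p-2$, and so $\Lambda(q,p-2)\neq0$ in $\F$. Apply Theorem \ref{thm:flats} with $D=p$.
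\end{proof}

\begin{remark}
The same $q$ works for every $D$ with $2\leq D\leq p$. Taking $D=3$ shows that $r_P(n,k;\F)=o(\sqrt n)$ over any fixed field of odd characteristic whenever $k=o(n^{1/18})$.
\end{remark}

If the characteristic may grow slowly with $n$, the redundancy becomes subpolynomial.

\begin{corollary}\label{cor:large}
Let $3\leq k\leq n$. There is a positive integer $\Delta\leq\sqrt{8n}$ such that
\[
r_P(n,k;\F)\leq4k^2\cdot2^{2\sqrt{\log(2k)\log(2n)}}
\]
for every field $\F$ in which $\Delta\neq0$. In particular, this bound holds over some prime field of size $O(\log n)$.
\end{corollary}

\begin{proof}
Let $q$ be the power of two with $k\leq q<2k$. Put $\theta=\sqrt{\log_q(2n)}>1$ and $D=\lceil\theta\rceil$, and define
\[
\Delta=2\prod_{i=1}^{D-2}(q^i-1)\leq2q^{\theta^2/2}=\sqrt{8n}.
\]
If $\Delta\neq0$ in $\F$, then $\Lambda(q,D-2)\neq0$ in $\F$. Since $(2n)^{1/D}\leq q^D$, Theorem \ref{thm:flats} gives $r_P(n,k;\F)\leq q^{2D}\leq q^{2+2\theta}$, which implies the stated bound. By Chebyshev's estimate, the product of the primes up to $x$ is $2^{\Omega(x)}$. Hence some prime of size $O(\log n)$ does not divide $\Delta$.
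\end{proof}

\subsection{A construction through majorities}

For $k=3$, we can save a constant factor by requiring the parities to vanish instead of storing them in separate buckets.

\begin{construction}\label{con:maj}
Suppose that $2\neq0$ in $\F$ and that $n\leq\binom r2+\binom r3=\binom{r+1}3$. Let $\mathcal A$ be a family of $n$ subsets of $[r]$ of size two or three, in which all pairs are taken before any triple. Let $\cP$ consist of $\mathcal A$ and the $r$ singletons. Define functions on $\cP$ by $z_a(B)=\ind{a\in B}$ and
\[
f_{\{a,b\}}=z_az_b,\qquad f_{\{a,b,c\}}=z_az_b+z_az_c+z_bz_c-2z_az_bz_c.
\]
Encode $(x_A)_{A\in\mathcal A}$ as the vector $\bc\in\F^{\cP}$ satisfying $\ip{z_a}{\bc}=0$ for all $a\in[r]$ and $\ip{f_A}{\bc}=x_A$ for all $A\in\mathcal A$.
\end{construction}

\begin{theorem}\label{thm:maj}
Construction \ref{con:maj} gives a linear $3$-PIR code with redundancy $r$.
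\end{theorem}

\begin{proof}
The functions $\prod_{a\in A}z_a$, $A\in\cP$, form a basis of $\F^{\cP}$, since their matrix $(\ind{A\subseteq B})$ is unitriangular when the sets are ordered by size. The functions $z_a$ and $f_A$ arise from this basis by a triangular transformation with diagonal entries $1$ and $-2$. So they also form a basis, and the encoder is well defined and linear. Its length is $n+r$.

Each $f_A$ is the pointwise majority of three $\{0,1\}$-valued functions $v_1,v_2,v_3$. These are $z_a,z_b,0$ if $A=\{a,b\}$, and $z_a,z_b,z_c$ if $A=\{a,b,c\}$. At most one of three bits differs from their majority, so the functions $f_A-v_j$ have pairwise disjoint supports. Each satisfies $\ip{f_A-v_j}{\bc}=x_A$.
\end{proof}

\begin{corollary}\label{cor:three}
Let $\F$ have characteristic three, and let $\rho$ be the least positive integer with $\binom{\rho+1}3\geq n$. Then $r_P(n,3;\F)\in\{\rho-1,\rho\}$. In particular, $r_P(n,3;\F)=(6n)^{1/3}+O(1)$.
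\end{corollary}

\begin{proof}
Let $r=r_P(n,3;\F)$. Theorem \ref{thm:maj} gives $r\leq\rho$. Theorem \ref{thm:lower} gives $\binom{r+2}3\geq n$, so $r+1\geq\rho$.
\end{proof}

\subsection{A construction of batch codes through hashing}

Throughout this subsection, $2\neq0$ in $\F$. In the spirit of \cite{VY16}, we tell different requests apart with logarithmically many partitions, which we take from a perfect hash family \cite{FK84}. Our information symbols are spread over all parts of a partition, so a problem of constant size has to be solved in each part. We describe that problem first.

For $T\subseteq[D]$ and $\zeta\in\{\pm1\}^D$, put $\chi_T(\zeta)=\prod_{i\in T}\zeta_i$. A function $\{\pm1\}^D\to\F$ has \emph{degree at most $d$} if it is a linear combination of the $\chi_T$ with $|T|\leq d$.

\begin{definition}
Let $d\geq1$ and $D=2d+1$. The pair $(k,d)$ is admissible if, for all $T_1,\ldots,T_k\subseteq[D]$, there are functions $u_1,\ldots,u_k:\{\pm1\}^D\to\F$ with pairwise disjoint supports such that each $\chi_{T_j}-u_j$ has degree at most $d$.
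\end{definition}

\begin{lemma}\label{lem:adm}
The pair $(3,1)$ is admissible. For every $k\geq3$, there is an admissible pair $(k,d)$ with $d=2^{O(k^2)}$, where $d$ does not depend on $\F$.
\end{lemma}

The proof is given in the appendix.

\begin{construction}\label{con:batch}
Let $(k,d)$ be admissible. Put $D=2d+1$, $m=\lceil n^{1/D}\rceil+1$ and $\cP=[m]^D$. Let $\eta(a,b)=-1$ if $a=b$, and $\eta(a,b)=1$ otherwise. For $\alpha,\beta\in\cP$, define
\[
f_\alpha(\beta)=\prod_{i=1}^D\eta(\alpha_i,\beta_i).
\]
Put $B=(kD)^2$. Let $\cH$ be a family of at most $\lceil kD\log m\rceil$ maps $[m]\to[B]$ such that every set of at most $kD$ elements of $[m]$ is mapped injectively by some member of $\cH$. For $\phi\in\cH$ and $b\in[B]^D$, define the cell
\[
\cP_{\phi,b}=\{\beta\in\cP:\ \phi(\beta_i)=b_i\text{ for all }i\in[D]\}.
\]
Let $V$ be spanned by all products of the indicator of a cell with a function of $d$ coordinates of $\beta$. Put $V_1=\cdots=V_k=V$.
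\end{construction}

The family $\cH$ exists by a union bound. A random map fails to be injective on a given set of size $\min\{m,kD\}$ with probability less than $1/2$, and there are at most $m^{kD}$ such sets.

\begin{theorem}\label{thm:batch}
If $(k,d)$ is a fixed admissible pair, then $r_B(n,k;\F)=O(n^{d/(2d+1)}\log n)$.
\end{theorem}

\begin{proof}
We apply Lemma \ref{lem:bucket} to Construction \ref{con:batch}. The $m\times m$ matrix $(\eta(a,b))$ is the all-one matrix minus twice the identity, so its rank is at least $m-1$. The matrix $(f_\alpha(\beta))$ is its $D$-th Kronecker power and has rank at least $(m-1)^D\geq n$. Moreover,
\[
k\dim V\leq k\,|\cH|\,B^D\binom Dd m^d=O(n^{d/D}\log n).
\]

It remains to separate an arbitrary tuple $(\alpha^{(1)},\ldots,\alpha^{(k)})$. Choose $\phi\in\cH$ that is injective on the set of all entries $\alpha^{(j)}_i$. The cells $\cP_{\phi,b}$ partition $\cP$, and we define $v_1,\ldots,v_k$ on one cell at a time.

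Fix $b$, and let $T_j=\{i\in[D]:\phi(\alpha_i^{(j)})=b_i\}$. By the choice of $\phi$, for each $i$ the entries $\alpha^{(j)}_i$ with $i\in T_j$ are all equal. Call their common value $\xi_i$, and choose $\xi_i$ arbitrarily if there is no such $j$. Put $\zeta(\beta)=(\eta(\xi_i,\beta_i))_{i\in[D]}$. If $\beta\in\cP_{\phi,b}$ and $i\notin T_j$, then $\beta_i\neq\alpha_i^{(j)}$. Consequently,
\[
f_{\alpha^{(j)}}(\beta)=\chi_{T_j}(\zeta(\beta))\qquad\text{for all }\beta\in\cP_{\phi,b}.
\]
Let $u_1,\ldots,u_k$ be the functions that admissibility provides for $T_1,\ldots,T_k$, and set $v_j(\beta)=(\chi_{T_j}-u_j)(\zeta(\beta))$ on this cell.

On each cell, $v_j$ is a sum of functions of at most $d$ coordinates, so $v_j\in V$. At each point $\beta$, the values $f_{\alpha^{(j)}}(\beta)-v_j(\beta)=u_j(\zeta(\beta))$ are nonzero for at most one $j$. Hence the tuple is separated.
\end{proof}

Combining Theorem \ref{thm:batch} with Lemma \ref{lem:adm}, and absorbing the logarithm into the exponent, we obtain the following.

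\begin{corollary}\label{cor:batch}
For every fixed $k\geq3$ there is $\varepsilon_k\geq2^{-O(k^2)}$ such that
\[
r_B(n,k;\F)=O(n^{1/2-\varepsilon_k})
\]
over every field of characteristic other than two. Over the same fields, $r_B(n,3;\F)=O(n^{1/3}\log n)$.
\end{corollary}

By Corollary \ref{cor:lower}, characteristic two must be excluded here, and the bound for $k=3$ is optimal in characteristic three up to the logarithmic factor.

\section{Conclusion and further research}\label{sec:concl}

We have determined the order of the least redundancy of linear $k$-PIR codes for every fixed $k\geq 3$ and every finite field. Its exponent is the reciprocal of the characteristic. In the upper bound, $p$ appears because multiplicative orders modulo $p$ can be as large as $p-1$. In the lower bound, it appears through the Frobenius identity. For batch codes, we have determined when the square-root bound holds, but in general we have not determined the exponent. Three questions remain.

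\begin{enumerate}
\item What is the order of $r_B(n,k;\F)$ in odd characteristic? Our bounds agree up to a logarithm only for $p=k=3$. In particular, can $r_B$ exceed $r_P$ by a power of $n$ for fixed $k$?
\item How does $r_P(n,k;\F)$ depend on $k$? The factor $k^p$ in Theorem \ref{thm:main} has no counterpart in our lower bound.
\item If the field may depend on $n$, is the redundancy $2^{O(\sqrt{\log n})}$ in Corollary \ref{cor:large} best possible for fixed $k$?
\end{enumerate}

\appendices
\section{Proof of Lemma \ref{lem:adm}}

If $|T_j|\leq d$, we may replace $T_j$ by $[D]$, solve the resulting problem, and then reset $u_j=0$. So in both parts we assume that $|T_j|\geq d+1$ for all $j$.

\subsection{The pair $(3,1)$}

Regard $\{\pm1\}^3$ as a group under coordinatewise multiplication, with identity $1$. If $T=[3]$, let $\cC_T$ be the family of even subsets of $[3]$, and let $\delta_T=(-1,-1,-1)$. If $|T|=2$, let $\cC_T$ be the family of subsets of $T$, and let $\delta_T$ have its only $-1$ in the coordinate outside $T$. In both cases, the $\chi_C$ with $C\in\cC_T$ are exactly the characters equal to $1$ at $\delta_T$, and $|T\triangle C|\leq1$ for every nonempty $C\in\cC_T$. Hence, for any $\omega\in\{\pm1\}^3$, the function
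\[
u(\zeta)=\chi_T(\zeta)\sum_{C\in\cC_T}\chi_C(\omega)\chi_C(\zeta)
\]
is supported on $\{\omega,\omega\delta_T\}$, and $\chi_T-u$ has degree at most one.

Write $\delta_j=\delta_{T_j}$. It suffices to choose pairwise disjoint cosets of the three subgroups $\{1,\delta_j\}$. Suppose first that two of them coincide, say $\delta_2=\delta_3$. Then $\{1,\delta_1\}$ meets at most two of the four cosets of $\{1,\delta_2\}$, and we use two others. Suppose next that $\delta_1,\delta_2,\delta_3$ are distinct. Each has an odd number of entries $-1$, so $\delta_2\delta_3\neq\delta_1$. Thus the cosets $\{1,\delta_1\}$ and $\{\delta_3,\delta_2\delta_3\}$ are disjoint. Their union contains both $1$ and $\delta_3$, so it meets at most three cosets of $\{1,\delta_3\}$, and one coset remains. \hfill$\square$

\subsection{General $k$}

Let $E$ be the edge set of the complete graph on $[k]$, and let $E_j$ be the set of edges at $j$. A \emph{star} is a set $J\subseteq E_j$ with $|J|\geq2$. It determines its center $j$. Let $\sigma=k(2^{k-1}-k)$ be the number of stars, and put
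\[
M=\sigma2^{|E|-1},\qquad D=(\sigma+1)2^kM+1.
\]
Then $M$ is even, and $D=2d+1$ with $d=2^{O(k^2)}$.

We will find sets $C_e\subseteq[D]$, $e\in E$, with the following property:
\begin{quote}
$(*)$ For every $j\in[k]$ and every nonempty $J\subseteq E_j$, the symmetric difference of $T_j$ and all the sets $C_e$, $e\in J$, has at most $d$ elements.
\end{quote}
Given such sets, define
\[
u_j=\chi_{T_j}\prod_{l<j}\big(1-\chi_{C_{\{j,l\}}}\big)\prod_{l>j}\big(1+\chi_{C_{\{j,l\}}}\big).
\]
Expanding the product and using $(*)$ shows that $\chi_{T_j}-u_j$ has degree at most $d$. For $j\neq l$, the product $u_ju_l$ has the factor $1-\chi_{C_{\{j,l\}}}^2=0$. So the supports are pairwise disjoint, as required.

Let $t_j(i)=-1$ if $i\in T_j$, and $t_j(i)=1$ otherwise. We will assign a vector $\gamma(i)\in\{\pm1\}^E$ to each $i\in[D]$ and take $C_e=\{i:\gamma_e(i)=-1\}$. With the notation $\gamma_J=\prod_{e\in J}\gamma_e$, property $(*)$ says that
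\begin{equation}\label{eq:pos}
\sum_{i\in[D]}t_j(i)\,\gamma_J(i)>0\qquad\text{for all }j\in[k]\text{ and }\varnothing\neq J\subseteq E_j.
\end{equation}

Call $(t_1(i),\ldots,t_k(i))$ the \emph{type} of $i$. For each type that occurs, divide its coordinates into blocks of size $M$ and a remainder of size between $1$ and $M$. Let $Z$ be the union of the remainders. Then $|Z|\leq2^kM$, the number $|Z|$ is odd, and every type that occurs in $[D]$ occurs in $Z$.

\emph{The blocks.} Consider a block of type $\tau$. Divide it into $\sigma$ parts of size $2^{|E|-1}$, one for each star. To the part belonging to the star $J'$ with center $j'$, assign once each vector $\gamma$ with $\gamma_{J'}=\tau_{j'}$. For a nonempty $J\subseteq E$, the sum of $\gamma_J$ over this part is
\[
\frac12\sum_{\gamma\in\{\pm1\}^E}(1+\tau_{j'}\gamma_{J'})\gamma_J=\tau_{j'}2^{|E|-1}\ind{J=J'}.
\]
Therefore each block contributes $0$ to the sum in \eqref{eq:pos} if $|J|=1$, and contributes $M/\sigma$ if $|J|\geq2$. In the latter case, whatever is assigned on $Z$, the sum is at least
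\[
\frac{D-|Z|}\sigma-|Z|=\frac{D-(\sigma+1)|Z|}\sigma>0.
\]

\emph{The remainder.} It remains to ensure \eqref{eq:pos} for $J=\{e\}$, where $e=\{j,l\}$, at both endpoints of $e$. Only $Z$ contributes, and different edges can be treated independently. Since $|T_j|+|T_l|>D$, the vectors $t_j$ and $t_l$ agree in some coordinate, and hence in some coordinate of $Z$. Where they agree in $Z$, let $\gamma_e$ be their common value. Split the other coordinates of $Z$ as evenly as possible into two sets, and let $\gamma_e=t_j$ on one and $\gamma_e=t_l$ on the other.

Consider the sums $\sum_{i\in Z}t_j(i)\gamma_e(i)$ and $\sum_{i\in Z}t_l(i)\gamma_e(i)$. In each, the agreeing coordinates contribute at least $1$ and the other coordinates at least $-1$. Both sums are odd because $|Z|$ is odd, so both are positive. This proves \eqref{eq:pos}. \hfill$\square$

\end{document}
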